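# Conical sums, alternating zeta values and the cylinders of square-tiled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix, Goujard, Zograf and Zorich conjectured that the contribution of $k$-cylinder square-tiled surfaces to the Masur–Veech volume of a stratum of quadratic differentials is a polynomial in multiple zeta values. We prove that it is always a combination of alternating multiple zeta values. We then exhibit strata, in every genus $g\ge2$, where one such contribution contains a non-zero term $\pi^{d-2}\log 2$, where $d$ is the dimension. The conjecture is therefore incompatible with the period conjecture for mixed Tate motives.

## 1. Introduction

The purpose of this paper is to determine which numbers arise when the volume of a stratum of quadratic differentials is split according to the number of horizontal cylinders. We use conical sums, which were introduced into the study of genus one string amplitudes in Zerbini's thesis [Z].

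### 1.1 Masur–Veech volumes and multiple zeta values

The *alternating multiple zeta values* of weight $k_1+\dots+k_r$ are the convergent series
$$\sum_{0<n_1<\dots<n_r}\frac{\varepsilon_1^{n_1}\cdots\varepsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad \varepsilon_i=\pm1 .$$
We write $\mathcal A[2]_n$ and $\mathcal A[2]_{\le n}$ for the $\mathbb Q$-spans of those of weight $n$ and of weight at most $n$. The series with all $\varepsilon_i=1$ are the multiple zeta values (MZVs), and they span an algebra $\mathcal A$. We also put $\mathcal R=\mathbb Q[\zeta(2),\zeta(3),\dots]\subset\mathcal A$.

Let $\mathcal Q=\mathcal Q(\kappa_1,\dots,\kappa_n)$ be a stratum of quadratic differentials of genus $g$, with labelled singularities and at most simple poles. Its dimension is $d=2g-2+n$. Let $ST_k(M)$ count the square-tiled surfaces in $\mathcal Q$ with at most $M$ squares and exactly $k$ maximal horizontal cylinders, with weight $1/|\mathrm{Aut}|$. In the normalization of [DGZZ1, DGZZ2, DGY],
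$$c_k(\mathcal Q)=2d\lim_{N\to\infty}\frac{ST_k(2N)}{N^d},\qquad \operatorname{Vol}\mathcal Q=\sum_kc_k(\mathcal Q).$$
The total volume is a rational multiple of a power of $\pi$ [EO]. For the individual terms, the following was proposed in [DGZZ2].

**Conjecture (Delecroix, Goujard, Zograf, Zorich).** For every stratum $\mathcal Q$ and every $k$, one has $c_k(\mathcal Q)\in\mathcal A$.

This holds for $k=1$ [DGZZ1] and for principal strata [DGZZ2]. Yakovlev [Y] solved the analogous problem for minimal strata of Abelian differentials. Duryev, Goujard and Yakovlev [DGY] obtained a volume formula for strata with only odd singularities, and they record that the MZV property is still conjectural in general.

### 1.2 Conical sums

The method of [Z] is to split a propagator into a polynomial part and a series of exponentials, and then to integrate over cones. The outcome is a *conical sum*, that is, a sum of $1/(l_1\cdots l_r)$ over the lattice points of a cone, where the $l_i$ are linear forms.

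By a theorem of Terasoma [T], conical sums are values of multiple polylogarithms at roots of unity. Conjectures of Dupont and Panzer, reported in [Z, §4.1], predict the order of these roots from the matrix of the $l_i$. In the string amplitudes computed in [Z], alternating sums occur at intermediate stages and cancel in the end.

Cylinders lead to conical sums in the same way. We must therefore decide which roots of unity occur, and whether they cancel.

### 1.3 Main results

The first result holds for each separatrix diagram separately (see Section 2).

**Theorem 1.1.** The contribution of any separatrix diagram to the volume of a stratum of quadratic differentials of dimension $d$ belongs to $\mathcal A[2]_{\le d}$. Hence so does $c_k$, for every $k$ and every connected component of the stratum.

The second result shows that the cancellation can fail.

**Theorem 1.2.** Let $\mathcal Q=\mathcal Q(4,4,1^\mu,-1^\nu)$ have genus $g\ge2$, with $\mu+\nu>0$. Let $d$ be its dimension and $K=d/2+1$. There is a rational number $\lambda>0$ such that
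$$c_K(\mathcal Q)\ \in\ -\lambda\,\pi^{d-2}\log2+\mathcal R+\mathcal A[2]_d .$$
For example,
$$c_5\big(\mathcal Q(4,4,-1^4)\big)\ \in\ -\tfrac{32}{105}\,\pi^6\log2+\mathcal R+\mathcal A[2]_8 .$$

The term containing $\log 2$ has weight $d-1$, so neither of the other two summands is expected to absorb it.

**Corollary 1.3.** Assume the period conjecture for mixed Tate motives over $\mathbb Z[1/2]$. Then $c_K(\mathcal Q)\notin\mathcal A$ for all the strata of Theorem 1.2. Thus the Conjecture fails in every genus $g\ge2$, and it fails for holomorphic differentials in every genus $g\ge4$.

Theorems 1.1 and 1.2 are unconditional, but Corollary 1.3 is not. Some transcendence hypothesis is unavoidable with present methods, since even $\log2\notin\mathcal A$ is unproved.

### 1.4 Content

Section 2 recalls the count of square-tiled surfaces, and Section 3 proves Theorem 1.1. Section 4 extracts the coefficient of $\log2$ from a class of double integrals. Section 5 proves Theorem 1.2 and its corollary. A residue computation is postponed to Appendix A.

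## 2. Square-tiled surfaces

This material is standard [DGZZ1, DGZZ2]. The horizontal saddle connections of a square-tiled surface form a ribbon graph, possibly disconnected, with vertices of valency $\kappa_i+2$ and with $d$ edges. Its $2k$ faces are paired by the $k$ cylinders. The graph together with this pairing is the *separatrix diagram* $\mathcal D$.

Let $\ell_e$ be the edge lengths and $w_i$ the widths of the cylinders. Each face $f$, bounding a cylinder $i(f)$, gives an equation
$$\sum_{e\in\partial f}\ell_e-w_{i(f)}=0. \tag{2.1}$$
These $2k$ equations are independent. Indeed, a dependence would attach to the faces non-zero numbers that change sign across every edge and every cylinder, and this would orient the horizontal foliation. So the positive solutions form a cone $C_{\mathcal D}$ of dimension $d-k$. We give it the Lebesgue measure normalized by the integer solutions.

Define the *propagator*
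$$p(b)=\frac{|b|}{e^{|b|}-1}=\sum_{h\ge1}|b|\,e^{-h|b|}.$$

**Lemma 2.1.** The contribution of $\mathcal D$ to the volume is $\dfrac{2^{d+1}}{(d-1)!}\,I(\mathcal D)$, where
$$I(\mathcal D)=\frac1{|\mathrm{Aut}\,\mathcal D|}\int_{C_{\mathcal D}}\prod_{i=1}^kp(w_i).$$

**Proof.** A cylinder of width $w$ admits $w$ twists and any height $h\ge1$. So the sum of $e^{-t\cdot\mathrm{area}}$ over the surfaces with diagram $\mathcal D$ is $t^{-k}|\mathrm{Aut}\,\mathcal D|^{-1}\sum\prod_ip(tw_i)$, taken over the integer points of $C_{\mathcal D}$. This is a Riemann sum of a bounded, continuous, exponentially decreasing function. It is thus asymptotic to $I(\mathcal D)t^{-d}$ as $t\to0$. By Karamata's theorem, the number of surfaces of area at most $M$ is asymptotic to $I(\mathcal D)M^d/d!$. □

Expanding $p$ and triangulating the cone turns $I(\mathcal D)$ into a rational combination of conical sums over the heights. We work with the integral form of these sums.

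## 3. Conical sums and alternating multiple zeta values

### 3.1 Definition and first properties

We call an integer matrix *bidirected* if, in each column, the absolute values of the entries add up to at most $2$. The matrix of (2.1) is bidirected, because each unknown occurs twice.

Let $B$ be a bidirected matrix with $m$ columns, and let $V=\ker B\subset\mathbb R^m$. Let $\Lambda\subset V^*$ be the group generated by the coordinates $b_1,\dots,b_m$.

**Lemma 3.1.** For every $E\subset\{1,\dots,m\}$, the torsion of $\Lambda/\langle b_i:i\in E\rangle$ is killed by $2$.

**Proof.** Suppose that $\beta=\sum\beta_ib_i$, with $\beta_i\in\mathbb Z$, lies in the $\mathbb Q$-span of the $b_i$ with $i\in E$. Then there is a rational vector $\xi$ with $(B^T\xi)_i=\beta_i$ for all $i\notin E$. The left side of each equation is $0$, $\pm\xi_j$ or $\pm\xi_j\pm\xi_l$, where possibly $j=l$.

Replace every non-integral $\xi_j$ by $\lfloor\xi_j\rfloor+\frac12$. This rounding is odd and commutes with integer translations, so the equations still hold. Now $(2\beta_i)_i-B^T(2\xi)$ is an integer vector supported on $E$, and it represents $2\beta$. □

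### 3.2 A theorem on periods

We use the following combination of known results.

**Theorem 3.2 (Deligne; Deligne–Goncharov; Goncharov–Manin).** Let $X$ be smooth and projective over $\mathbb Z[1/2]$, of relative dimension $n$. Let $D'\cup D''$ be a relative strict normal crossings divisor, where $D'$ and $D''$ have no common component. Suppose that, over $\mathbb Q$, the motives of $X$ and of all intersections of components are sums of Tate motives. Let $\omega$ be a regular $n$-form on $X_{\mathbb Q}\setminus D'$, and let $\gamma\in H_n(X\setminus D',D''\setminus D';\mathbb Q)$ be fixed by complex conjugation. Then $\int_\gamma\omega\in\mathcal A[2]_{\le n}$. If $\omega$ has at most simple poles, then $\int_\gamma\omega\in\mathcal A[2]_n$.

Indeed, $H^n(X\setminus D',D''\setminus D')$ is a mixed Tate motive with weights in $[0,2n]$ [GM]. It is unramified outside $2$ by good reduction and [DG, Prop. 1.8]. The real effective motivic periods of degree $j$ over $\mathbb Z[1/2]$ are spanned by the alternating MZVs of weight $j$ ([D], see also [G]). Finally, a top form with simple poles lies in $F^n$, which is the part of degree $n$.

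### 3.3 The level of bidirected sums

**Proposition 3.3.** Suppose that $C=V\cap\mathbb R_{>0}^m$ is non-empty, of dimension $n$. Let $f$ be a monomial of degree $\delta$ in the $b_i$, and let $S\subset\{1,\dots,m\}$. If
$$I=\int_Cf(b)\prod_{i\in S}\frac1{e^{b_i}-1}\,db$$
converges, where $db$ is normalized by $V\cap\mathbb Z^m$, then $I\in\mathcal A[2]_{\le n+\delta}$. If moreover the $b_i$ with $i\in S$ are linearly independent on $V$, then $I\in\mathcal A[2]_{n+\delta}$.

The idea of studying the divisors of the denominator is Dupont's, as reported in [Z]. The construction follows the pattern of [GM].

**Proof.** *Step 1: removing the monomial.* A factor $b_i$ is the length of the segment $\{b',b''>0,\ b'+b''=b_i\}$. Write the $i$-th column of $B$ as $v+v'$, where $v$ and $v'$ are zero or signed unit vectors. Add two rows, with unit vectors $\mathbf e,\mathbf e'$. Replace that column by the four columns
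$$v+\mathbf e,\qquad \mathbf e'-\mathbf e,\qquad \mathbf e'-\mathbf e,\qquad v'-\mathbf e' .$$
The new matrix is bidirected, and it imposes $b'+b''=b_i$ on the two middle variables. This lowers $\delta$ by one, raises $n$ by one, and preserves the independence hypothesis. So we may assume $f=1$.

*Step 2: compactification.* Let $\mathbb T=\operatorname{Spec}\mathbb Z[1/2][\Lambda]$, and let $y_i=e^{-b_i}$ be its characters. By Lemma 3.1, every intersection of the subgroups $H_i=\{y_i=1\}$ is smooth over $\mathbb Z[1/2]$. It is a disjoint union of translates of split subtori by points of order at most $2$. We call these translates *layers*.

Choose a smooth projective fan in $V$ in which every hyperplane $b_i=0$ is a union of cones, and let $X_0$ be its toric variety. Consider the orbit of a cone $\tau$. If $b_i$ does not vanish on $\tau$, then $y_i$ equals $0$ or $\infty$ along this orbit. Otherwise $y_i$ is a character of the orbit. Near the orbit, the arrangement of the closures $\overline H_i$ is therefore the product of an affine space with an arrangement in the orbit.

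It follows that the closures of the layers are smooth projective toric varieties, transverse to the toric boundary. The scheme-theoretic intersection of any two is a disjoint union of such closures.

Blow them up in order of increasing dimension, obtaining $X$. By the theory of wonderful models [L, DCG], the inverse image $D$ of the toric boundary and of $\bigcup\overline H_i$ has strict normal crossings. All centres are smooth over $\mathbb Z[1/2]$. So the construction commutes with base change, and $D$ has relative normal crossings.

The normal bundle of a closed layer is trivialized by differentials of characters, compatibly with the larger layers. Hence an intersection of components of $D$ is a disjoint union of products. Each factor is obtained by the same blow-ups, either from a smooth projective split toric variety or from a projective space with an arrangement of linear subspaces. The centres are of the same kind and of smaller dimension. By induction and the blow-up formula, all these motives are sums of Tate motives.

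*Step 3: the chain.* Up to sign and a rational factor, $I=\int_C\omega$, where
$$\omega=\prod_{i\in S}\frac{y_i}{1-y_i}\cdot\omega_{\mathbb T}$$
and $\omega_{\mathbb T}$ is an invariant volume form. Here $C$ is identified with a connected component of $(X\setminus D)(\mathbb R)$. The divisor of $\omega$ is supported on $D$. Let $D'$ be the union of the components along which $\omega$ has a pole, and let $D''$ be the union of the others.

Near a point of $\overline C$, in real coordinates adapted to $D$, the set $C$ is a union of orthants and $\omega$ is a unit times a Laurent monomial. Convergence forces all the exponents to be non-negative. Thus $\overline C$ avoids $D'$, and it defines a real chain with boundary in $D''$. Theorem 3.2 gives the first claim.

If the $b_i$ with $i\in S$ are independent, then $\omega$ is a rational multiple of a wedge product of the forms $d\log(1-y_i)$ and of logarithmic differentials of characters. It then has simple poles, which gives the second claim. □

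**Proof of Theorem 1.1.** Apply Proposition 3.3 to $I(\mathcal D)$, with $n=d-k$ and $\delta=k$. All the surfaces with a given diagram lie in one connected component of the stratum, so the last assertion follows. □

## 4. Integrals of the propagator

Put
$$s(z)=\frac{\pi^2}{\sin^2\pi z},\qquad G(z)=s(z)-\frac1{z^2}=\sum_{h\ne0}\frac1{(z+h)^2},\qquad b^+=\max(b,0).$$
For $0<\Re z<1$, the two-sided Laplace transform $f\mapsto\int_{\mathbb R}f(b)e^{-bz}db$ sends
$$p\mapsto G,\qquad b^+\mapsto z^{-2},\qquad p+b^+\mapsto s. \tag{4.1}$$
The Laurent coefficients of $s$ at the points of $\frac12\mathbb Z$ lie in $\mathbb Q[\pi^2]$.

### 4.1 The one-variable case

Call a meromorphic function *admissible* if it has the following properties:

- it is $2$-periodic and decays exponentially as $|\Im t|\to\infty$;
- its poles lie in $\frac12\mathbb Z$, and its polar parts have coefficients in $\mathbb Q[\pi^2]$;
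- it has the same polar part at all points of $\frac12+\mathbb Z$.

**Lemma 4.1.** Let $f$ be admissible, let $0<t_0<\frac12$, and put
$$E_j=\frac1{2\pi i}\int_{\Re t=t_0}t^{-j}f(t)\,dt .$$
Then $E_j\in\mathcal R$ for all integers $j\neq1$. If $f$ is $1$-periodic, then $E_1\in-2\log2\cdot\operatorname{Res}_{t=1/2}f+\mathcal R$.

**Proof.** For $j\le0$, choose $P\in\mathbb Q[t]$ with $P(t+2)-P(t)=t^{-j}$. Then $E_j$ is the sum of the residues of $Pf$ in $t_0<\Re t<t_0+2$, so it lies in $\mathbb Q[\pi^2]$.

For $j\ge1$, move the line to the right. Then $-E_j$ is a $\mathbb Q[\pi^2]$-combination of sums $\sum h^{-l}$ with $l\ge j$, where $h$ runs over the positive even integers, odd integers or half-odd integers. For $l\ge2$ these sums are rational multiples of $\zeta(l)$.

The terms with $l=1$ come from the residues of $f$. If $f$ is $1$-periodic, its residues at $0$ and $\frac12$ add up to zero. These terms then give $\operatorname{Res}_{1/2}f$ times $\sum_{n\ge1}\big(\frac1{n-1/2}-\frac1n\big)=2\log2$. □

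Expanding $G=s-z^{-2}$, we deduce that
$$\frac1{2\pi i}\int_{i\mathbb R}G(t)^jG(2t)^l\,dt\in\mathcal R\qquad(j+l\ge1). \tag{4.2}$$

### 4.2 The two-variable case

Let $\mathbf L$ be a finite family, with repetitions allowed, of forms taken from
$$x,\quad y,\quad 2x,\quad 2y,\quad x+y,\quad x-y .$$
Suppose that it spans the space of linear forms in $x,y$. By Laplace inversion,
$$[\mathbf L]:=\int_{\mathbb R^{\mathbf L}}\prod_{L\in\mathbf L}p(b_L)\ \delta^{(2)}\Big(\sum_Lb_LL\Big)\,db=\iint\prod_{L\in\mathbf L}G(L(x,y))\,\frac{dx\,dy}{(2\pi i)^2}. \tag{4.3}$$
We integrate over $\Re x=\frac1{10}$, $\Re y=\frac1{20}$, where all six forms have real part in $(0,\frac14)$.

For $L\in\mathbf L$, write $L=c_Lt$ with $t$ primitive and $c_L\in\{1,2\}$. Put $u=x$ if $t=y$, and $u=y$ otherwise. Then $(t,u)$ are unimodular coordinates. Let $S_L$ be the product of the $s(L')$ over the remaining members $L'$ of the family. Define
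$$A_L(t)=\sum a\,\operatorname{Res}_{u=at+c}S_L,\qquad \rho(\mathbf L)=\sum_{L\in\mathbf L}c_L^{-2}\operatorname{Res}_{t=1/2}A_L .$$
The first sum runs over the polar lines $u=at+c$ of $S_L$, taken modulo $u\mapsto u+1$.

**Proposition 4.2.** If $\mathbf L$ contains three pairwise non-proportional forms, then
$$[\mathbf L]\in2\rho(\mathbf L)\log2+\mathcal R+\mathcal A[2]_{2|\mathbf L|-2}.$$

**Proof.** Expanding $G=s-z^{-2}$ writes $[\mathbf L]$ as a sum, over subfamilies $\mathbf T\subset\mathbf L$, of the absolutely convergent integrals
$$(-1)^{|\mathbf T|}\iint\prod_{L\in\mathbf T}L^{-2}\prod_{L\notin\mathbf T}s(L)\,\frac{dx\,dy}{(2\pi i)^2}.$$

*Suppose that $\mathbf T$ spans.* By (4.1), this term is, up to sign, a sum over $\mathbf T'\supset\mathbf T$ of the integrals of
$$\prod_{L\in\mathbf T'}b_L^+\prod_{L\notin\mathbf T'}p(b_L)$$
on the space $\sum b_LL=0$. This space has dimension $|\mathbf L|-2$, and it is the kernel of a bidirected matrix. Since $\mathbf T'$ spans, the $b_L$ with $L\notin\mathbf T'$ are independent on it. Split the space into orthants and apply Proposition 3.3 with $\delta=|\mathbf L|$. The term lies in $\mathcal A[2]_{2|\mathbf L|-2}$.

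*Suppose that $\mathbf T$ does not span.* Its members are then multiples of one primitive form $t$; we take $t=x$ if $\mathbf T$ is empty. The product $S=\prod_{L\notin\mathbf T}s(L)$ is $1$-periodic in $u$. It has factors in at least two directions different from $t$. Integrating $uS$ around a vertical strip of width one gives
$$\int S\,\frac{du}{2\pi i}=\sum\operatorname{Res}_{u=at+c}(uS)=tA(t)+A^*(t),$$
where the sums run over the polar lines in the strip and
$$A=\sum a\operatorname{Res}_{u=at+c}S,\qquad A^*=\sum\operatorname{Res}_{u=at+c}\big((u-at)S\big).$$

We check that $A$ and $A^*$ are admissible. We have $a,c\in\frac12\mathbb Z$, so every summand is $2$-periodic. Every summand decays exponentially, because $S$ has a factor that is non-constant along the corresponding line.

A summand can have a pole only where two non-parallel polar lines meet. All such points lie in $(\frac12\mathbb Z)^2$. So the poles lie in $\frac12\mathbb Z$, and the polar parts have coefficients in $\mathbb Q[\pi^2]$.

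Summands with $a\in\mathbb Z$ are $1$-periodic. The others occur only when $t=x\pm y$ and the line is $x\mp y\in\mathbb Z$. A point of $(\frac12\mathbb Z)^2$ on such a line has $t\in\mathbb Z$, so these summands are regular on $\frac12+\mathbb Z$. This proves admissibility. Moreover $A$ is $1$-periodic, since $t\mapsto t+1$ permutes the polar lines of each slope.

It remains to integrate $t^{-2|\mathbf T|}(tA+A^*)$. By Lemma 4.1 the result lies in $\mathcal R$, unless $\mathbf T=\{L\}$. In that case $A=A_L$, and the term is congruent to $2c_L^{-2}\log2\cdot\operatorname{Res}_{1/2}A_L$ modulo $\mathcal R$. □

Call $\mathbf L$ *balanced* if it contains neither $2x$ nor $2y$, and does not contain both $x+y$ and $x-y$. Non-parallel polar lines then meet only in $\mathbb Z^2$, so $\rho(\mathbf L)=0$. We shall need eight unbalanced families.

**Lemma 4.3.** The values of $\rho$ are as follows.

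| family | forms | $\rho$ |
|---|---|---|
| $\mathbf L_1$ | $x,\ y,\ x+y,\ x+y,\ x-y$ | $\pi^6$ |
| $\mathbf L_2$ | $x,\ 2x,\ y,\ 2y,\ x+y$ | $\pi^6/4$ |
| $\mathbf L_3$ | $x,\ x,\ 2y,\ x+y,\ x+y$ | $-4\pi^6$ |
| $\mathbf L_4$ | $x,\ x,\ 2y,\ x+y,\ x-y$ | $3\pi^6/4$ |
| $\mathbf L_5$ | $x,\ 2x,\ y,\ x+y$ | $\pi^4/2$ |
| $\mathbf L_6$ | $x,\ x,\ x+y,\ x-y$ | $-\pi^4$ |
| $\mathbf L_7$ | $x,\ x,\ y,\ y,\ x+y,\ x-y$ | $2\pi^8$ |
| $\mathbf L_8$ | $x,\ x,\ x,\ y,\ 2y,\ x+y$ | $-3\pi^8/2$ |

The proof is in Appendix A.

## 5. Surfaces with the maximal number of cylinders

Let $\mathcal Q$ be as in Theorem 1.2, and put $r=(\mu+\nu)/2$. Then $d=2g+2r$ and $K=g+r+1$.

We organize the count by graphs whose edges are the cylinders, as in [DGZZ2, DGY]. Reading these as Feynman graphs is in the spirit of Goujard and Möller [GoM].

### 5.1 The local counts

Suppose that the ribbon graph of a $k$-cylinder surface has $c$ components, of genera $g_v$. Euler's formula gives
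$$k=c-\sum g_v+g-1 .$$
Each component has an even number of odd vertices, so $c\le r+2$. Hence $k\le K$. Equality holds exactly when all components are planar and of the following kinds:

- two components $v_1,v_2$, each with a single vertex of valency $6$;
- $r$ *odd components*, each with exactly two odd vertices.

We count the integer metrics on these components, with labelled vertices and labelled faces of given lengths $b_i$.

**Lemma 5.1.**

(i) An odd component with valencies $(1,1)$, $(3,1)$ or $(3,3)$ has one, two or three faces, respectively. The count vanishes unless $\sum b_i$ is even. It then equals $1$, $1$ or $2$, respectively, except on the walls $b_1=b_2$ in the second case and $b_i=b_j+b_l$ in the third.

(ii) The component $v_1$, and likewise $v_2$, has four faces. The count is a sum over the $\varepsilon\in\{\pm1\}^4$ with $\sum\varepsilon_ib_i=0$. Each $\varepsilon$ contributes $1$, unless the numbers $\varepsilon_ib_i$ form two opposite pairs. In that case it contributes $\frac12$, or $0$ if all the $b_i$ are equal.

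**Proof.** (i) The graph is a segment in the first case and a loop with a tail in the second. In the third it is a theta graph if the $b_i$ satisfy the strict triangle inequalities, and a dumbbell if one of them is reversed. The faces determine the edge lengths. The factor $2$ comes from labelling the vertices.

(ii) The dual graph is a plane tree on the four faces. Its bipartition determines $\varepsilon$ up to sign, and the faces determine the edge lengths. For a bipartition of type $(1,3)$ there are two plane stars, and both have positive lengths.

For type $(2,2)$ there are four paths. They form two pairs, and in each pair the lengths of the middle edges are opposite. So two paths have positive lengths, with one lost for each pair in which the middle length vanishes. Dividing these numbers between $\varepsilon$ and $-\varepsilon$ gives the claim. □

### 5.2 The graph expansion

Let $I$ be the sum of the $I(\mathcal D)$ over the diagrams with $K$ cylinders. It is a sum over connected graphs, with the components as vertices and the cylinders as edges. Each graph is weighted by the inverse order of its automorphism group.

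Fix such a graph and the signs $\varepsilon$ at $v_1$ and $v_2$. The widths are subject to two linear equations and $r$ parity conditions. Choose a spanning tree rooted at an odd component, and solve the conditions starting from the leaves. Each equation eliminates a variable that has coefficient $\pm1$. Each parity condition has density $\frac12$, except the one at the root. That one is automatic, because the sum of all the face lengths is even. The lattice sum therefore becomes $2^{1-r}$ times an integral with two delta functions.

Attach the variable $x$ to $v_1$ and the variable $y$ to $v_2$. Summing over the signs lets each width run over $\mathbb R$, and produces integrals of the form (4.3). The edges receive the following factors.

- A *leg*, which joins $v_1$ or $v_2$ to an odd component, gives $G(x)$ or $G(y)$.
- An edge from $v_1$ to $v_2$ gives $\Pi=G(x+y)+G(x-y)$.
- A loop at $v_1$ gives $H(x)=G(2x)+\zeta(2)$, and a loop at $v_2$ gives $H(y)$.
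- An edge between odd components gives $\int_0^\infty p=\zeta(2)$.

For a loop, the two choices of equal signs give $G(2x)$. The two choices of opposite signs give $2\zeta(2)$, which is halved by Lemma 5.1(ii). In all the families that arise, no $b_L$ vanishes identically on $\sum b_LL=0$. So the boundaries of the orthants have measure zero.

These rules need one qualification. If a further exceptional equality of Lemma 5.1 holds identically on the space of widths, then the rational coefficient of the corresponding term changes. We shall see that this only affects terms that we can discard.

Write $\equiv$ for congruence modulo $\mathcal R+\mathcal A[2]_d$. Every term is a rational multiple of $\zeta(2)^{K-|\mathbf L|}[\mathbf L]$, and
$$2(K-|\mathbf L|)+2|\mathbf L|-2=d .$$
If $\mathbf L$ has only two directions, then $[\mathbf L]$ is a product of two integrals (4.2). This covers all graphs in which $v_1$ and $v_2$ are not adjacent. If $\mathbf L$ has three directions and is balanced, then $\rho(\mathbf L)=0$ in Proposition 4.2. In both cases the term is $\equiv0$, whatever its coefficient.

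We may thus assume that $v_1$ and $v_2$ are adjacent. The number $m$ of legs is then $2$, $4$ or $6$. For $m=6$ there is one edge from $v_1$ to $v_2$ and no loop, so the terms are balanced. Hence
$$I\equiv W_2J_2+W_4J_4 .$$
Here $J_m$ sums over the ways of completing $m$ labelled legs at $v_1$ and $v_2$. The factor $W_m$ sums over the rest of the graph and includes $2^{1-r}$. In particular $W_2\in\mathbb Q_{\ge0}\,\zeta(2)^{K-5}$ and $W_4\in\mathbb Q_{\ge0}\,\zeta(2)^{K-6}$.

A configuration with $j$ edges from $v_1$ to $v_2$ and $l$ loops has symmetry factor $1/(j!\,2^l)$. Writing $[\,\cdot\,]$ also for the double integral in (4.3), we find
$$J_2=\tfrac13\big[G(x)G(y)\Pi^3\big]+\tfrac12\big[G(x)G(y)\Pi\,H(x)H(y)\big]+\tfrac12\big[G(x)^2\Pi^2H(y)\big],$$
$$J_4=3\big[G(x)^2G(y)^2\Pi^2\big]+4\big[G(x)^3G(y)\Pi\,H(y)\big].$$
Expand, using the symmetries $y\mapsto-y$ and $x\leftrightarrow y$. Up to balanced terms,
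$$J_2=2[\mathbf L_1]+[\mathbf L_2]+[\mathbf L_3]+[\mathbf L_4]+\zeta(2)\big(2[\mathbf L_5]+[\mathbf L_6]\big),\qquad J_4=6[\mathbf L_7]+8[\mathbf L_8]. \tag{5.1}$$

We now check that the qualification above does not affect these eight terms. The identities among the widths are the relations $\sum_LL(P)b_L=0$, for $P\in\mathbb R^2$.

In each $\mathbf L_i$, the forms that do not come from legs span. So no identity involves legs alone, and no odd component lies on a wall.

An identity with only two terms exists only for $\mathbf L_5$ and $\mathbf L_6$. It is the equation at the vertex whose loop has opposite signs, which we have already taken into account. For $\mathbf L_5$, only one of the two cylinders involved meets the other vertex. For $\mathbf L_6$ both do, but with the same sign. So neither case creates a further exception.

### 5.3 The coefficient of log 2

**Proof of Theorem 1.2.** By Lemma 4.3, the sums of the $\rho(\mathbf L_i)$ with the coefficients of (5.1) are
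$$\Big(2+\frac14-4+\frac34\Big)\pi^6+\zeta(2)(\pi^4-\pi^4)=-\pi^6\qquad\text{and}\qquad 12\pi^8-12\pi^8=0 .$$
Proposition 4.2 therefore gives
$$I\equiv-2W_2\,\pi^6\log2 .$$

It remains to show that $W_2>0$. Pair the odd vertices in any way. Collapse $v_1$, $v_2$ and the three edges among them to a single bivalent vertex. We need a connected multigraph on $r+1$ vertices with prescribed positive valencies, and these valencies correspond to $K-3=r+g-2$ edges. Such a graph exists as soon as the number of edges is at least $r$, that is, for $g\ge2$. All the weights in $W_2$ are positive.

Thus $W_2$ is a positive rational multiple of $\zeta(2)^{K-5}$, hence of $\pi^{d-8}$. Lemma 2.1 now gives the general statement.

For $\mathcal Q(4,4,-1^4)$ we have $d=8$ and $r=2$, and there are three ways of pairing the poles. So $W_2=\frac32$ and $I\equiv-3\pi^6\log2$. Multiplying by $2^9/7!=32/315$ gives $\lambda=32/105$. □

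**Proof of Corollary 1.3.** The period conjecture identifies alternating MZVs with their motivic versions. These are graded by the weight, and $\mathcal A$ is a graded subalgebra.

Suppose that $c_K(\mathcal Q)\in\mathcal A$. Taking the component of weight $d-1$ in Theorem 1.2 gives $\pi^{d-2}\log2\in\mathcal A$. The motivic Galois Lie algebra over $\mathbb Z[1/2]$ has a generator of degree one, which kills $\mathcal A$ and acts non-trivially on $\log2$ [DG, G]. It therefore does not kill $\pi^{d-2}\log2$, a contradiction.

Finally, take $\mathcal Q(4,4,1^{4g-8},-1^4)$ for $g\ge2$, and $\mathcal Q(4,4,1^{4g-12})$ for $g\ge4$. □

## 6. Conclusions

The Conjecture becomes a theorem once MZVs are replaced by alternating MZVs. Under the period conjecture, this replacement is necessary.

In the examples, $\log2$ comes from two features acting together. Linear relations among the widths lower the weight, and they produce the term $tA(t)$ in Section 4.2. Unbalanced families then give $A$ a pole at $t=\frac12$.

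Two questions remain open. We have not evaluated the part of $c_K$ that has weight $d$, and we do not claim that it is an MZV. We have also not classified the strata for which the original Conjecture holds. Our mechanism uses two zeros of even order, so strata with at most one such zero are the natural next case.

## Appendix A. Proof of Lemma 4.3

Put
$$\sigma(t)=s(2t),\qquad \tilde s(t)=s(t-\tfrac12),\qquad \langle f\rangle=\operatorname{Res}_{t=1/2}f,\qquad \Delta f=\tfrac16f'''+\tfrac{2\pi^2}3f' .$$
We use the expansions
$$s(\tfrac12+z)=\pi^2+\pi^4z^2+\tfrac23\pi^6z^4+\cdots,\qquad \sigma(\tfrac12+z)=\frac1{4z^2}+\frac{\pi^2}3+\cdots,\qquad s(z)^2=\frac1{z^4}+\frac{2\pi^2}{3z^2}+\cdots.$$
For $f$ regular at $a$, they give
$$\operatorname{Res}_{u=a}s(u-a)f(u)=f'(a),\qquad \operatorname{Res}_{u=a}s(u-a)^2f(u)=\Delta f(a).$$
They also give
$$\langle s'\sigma\rangle=\frac{\pi^4}2,\quad \langle ss'\sigma\rangle=\langle s'\sigma^2\rangle=\frac{\pi^6}2,\quad \langle s^2s'\sigma\rangle=\frac{\pi^8}2,\quad \langle\sigma\Delta s\rangle=\pi^6,\quad \langle\tilde s^2s'\rangle=4\pi^6 .$$

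Each row of the table treats removed forms $L$ that are exchanged by a symmetry of the family. The weight is their total $\sum c_L^{-2}$. The last column follows from the values above and from $\langle f'\rangle=0$.

| family | removed forms | weight | $A_L$ | $\langle A_L\rangle$ |
|---|---|---|---|---|
| $\mathbf L_1$ | $x,\ y$ | $2$ | $2s'\sigma^2+s(\sigma^2)'$ $\ (*)$ | $\pi^6/2$ |
| $\mathbf L_2$ | $x,\ y$ | $2$ | $\sigma(s\sigma)'$ | $\pi^6/4$ |
| $\mathbf L_2$ | $2x,\ 2y$ | $1/2$ | $s(s\sigma)'$ | $-\pi^6/2$ |
| $\mathbf L_3$ | $x,\ x,\ x+y,\ x+y$ | $4$ | $s\,\Delta\sigma$ | $-\pi^6$ |
| $\mathbf L_4$ | $x,\ x$ | $2$ | $\frac32s(\sigma^2)'$ | $-3\pi^6/4$ |
| $\mathbf L_4$ | $2y$ | $1/4$ | $2(s^2)'\sigma+s^2\sigma'$ | $\pi^6$ |
| $\mathbf L_4$ | $x+y,\ x-y$ | $2$ | $\frac14(\tilde s^2)'s+\frac12\tilde s^2s'$ $\ (*)$ | $\pi^6$ |
| $\mathbf L_5$ | $x$ | $1$ | $\sigma s'$ | $\pi^4/2$ |
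| $\mathbf L_6$ | $x,\ x$ | $2$ | $s\sigma'$ | $-\pi^4/2$ |
| $\mathbf L_7$ | $x,\ x,\ y,\ y$ | $4$ | $2s(s^2)'\sigma+s^3\sigma'$ | $\pi^8/2$ |
| $\mathbf L_8$ | $x,\ x,\ x$ | $3$ | $s^2(s\sigma)'$ | $-\pi^8$ |
| $\mathbf L_8$ | $y$ | $1$ | $\sigma(s^3)'$ | $3\pi^8/2$ |

In the unstarred rows, the only polar lines of non-zero slope are $u=-t$, or $u=\pm t$ with $S_L$ even in $u$. So $A_L$ is read off from a single residue.

The two starred entries hold up to functions that are regular at $t=\frac12$. Both use the fact that the residues in $u$ over a period add up to zero.

- For $\mathbf L_1$, we have $S_L=s(u)s(t+u)^2s(t-u)$ and $A_L=2\operatorname{Res}_{u=t}S_L+\operatorname{Res}_{u=0}S_L$. The last term is regular at $t=\frac12$.
- For $\mathbf L_4$, we have $S_L=s(t-u)^2s(2u)s(t-2u)$. At $t=\frac12$ only the lines $u=t$ and $u=\frac12$ meet. So $A_L$ has the same polar part there as $-\operatorname{Res}_{u=1/2}S_L$.

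The forms that do not appear in the table contribute zero, for one of two reasons.

- For $x\pm y$ in $\mathbf L_1,\mathbf L_6,\mathbf L_7$, for $2y$ in $\mathbf L_3,\mathbf L_8$, and for $2x$ in $\mathbf L_5$, no two non-parallel polar lines of $S_L$ meet over $t=\frac12$.
- For $x+y$ in $\mathbf L_2,\mathbf L_5,\mathbf L_8$, and for $y$ in $\mathbf L_5$, one has $S_L=f(t\pm u)h(u)$ in suitable unimodular coordinates, and $f$ has even polar parts. Changing $u$ to $\pm u+nt$ does not alter $A_L$. Hence $A_L$ is a combination of odd-order derivatives of translates of $h$, and it has no residue.

Multiplying the last column by the weights and adding gives the eight values of Lemma 4.3. □

## Bibliography

[D] P. Deligne, *Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$*, Publ. Math. IHÉS 112 (2010).

[DCG] C. De Concini, G. Gaiffi, *Projective wonderful models for toric arrangements*, Adv. Math. 327 (2018).

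[DG] P. Deligne, A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. École Norm. Sup. 38 (2005).

[DGY] E. Duryev, É. Goujard, I. Yakovlev, *Volumes of odd strata of quadratic differentials*, arXiv:2502.13121.

[DGZZ1] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Contribution of one-cylinder square-tiled surfaces to Masur–Veech volumes*, with an appendix by P. Engel, arXiv:1903.10904.

[DGZZ2] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Masur–Veech volumes, frequencies of simple closed geodesics and intersection numbers of moduli spaces of curves*, Duke Math. J. 170 (2021), arXiv:2011.05306.

[EO] A. Eskin, A. Okounkov, *Pillowcases and quasimodular forms*, Progr. Math. 253 (2006).

[G] C. Glanois, *Motivic unipotent fundamental groupoid of $\mathbb G_m\setminus\mu_N$ and Galois descents*, J. Number Theory 160 (2016).

[GM] A. Goncharov, Yu. Manin, *Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$*, Compos. Math. 140 (2004).

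[GoM] É. Goujard, M. Möller, *Pillowcase covers, counting Feynman-like graphs and quasimodular forms*, Algebr. Geom. Topol. 20 (2020).

[L] L. Li, *Wonderful compactification of an arrangement of subvarieties*, Michigan Math. J. 58 (2009).

[T] T. Terasoma, *Rational convex cones and cyclotomic multiple zeta values*, arXiv:math/0410306.

[Y] I. Yakovlev, *Contribution of $n$-cylinder square-tiled surfaces to Masur–Veech volume of $\mathcal H(2g-2)$*, arXiv:2209.12348.

[Z] F. Zerbini, *Elliptic multiple zeta values, modular graph functions and genus 1 superstring scattering amplitudes*, PhD thesis, Universität Bonn, 2017.
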